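\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title{Look-ahead attack on neural cryptography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The case for the security of neural key exchange rests on
  simulations in which the success of attacks decays exponentially
  with the synaptic depth $L$. We prove that this protection is lost
  for deep synapses. We consider random inputs, the random walk
  learning rule, and any fixed number $K\ge2$ of hidden units with $N$
  weights each. If $N$ lies between a power of $\ln L$ and $L^2$
  divided by a power of $\ln L$, a passive attacker with two neural
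  networks finds the exact key with probability tending to one. She
  needs $O(NL^4)$ operations to obtain a copy of one partner's
  network, and she has it before the partners synchronize. The attack
  reconstructs the secret internal representation of each step from
  the outputs published afterwards.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Two neural networks trained on each other's outputs can end up with
identical weights. Kanter, Kinzel, and Kanter \cite{KKK} used this
effect for key exchange. The partners $A$ and $B$ publish the outputs
of their tree parity machines, keep the hidden units secret, and take
the final weights as their key. An eavesdropper $E$ sees all inputs
and outputs, but cannot influence the training.

Klimov, Mityagin, and Shamir \cite{KMS} broke the original parameter
choice with their geometric, genetic, and probabilistic attacks. The
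remedy was a larger synaptic depth $L$. The synchronization time grows
like $L^2$, whereas the measured success probability $P_E$ of the
geometric attack decays exponentially \cite{MPKK,RRK}. Simulations of
the majority attack show a nonvanishing $P_E$ for Hebbian learning
\cite{Shacham}, which led to the introduction of queries
\cite{Queries}. A related protocol, based on permutation parity
machines, was later broken in simulations \cite{Seoane}.

Ruttor, Kinzel, Naeh, and Kanter \cite{Genetic} studied the genetic
attack for the random walk learning rule. Their simulations indicate
that the attacker needs exponentially many networks as $L$ grows. They
also found $P_E\sim e^{-y(L-L_0)}$ for the geometric, majority, and
genetic attacks, both with random inputs and with queries, and
concluded that a large enough $L$ provides any required level of
security. A later analysis of the overlap dynamics supports this view
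\cite{Dynamics}. For Hebbian learning such claims are limited to
$L\ll\sqrt N$, where $N$ is the number of weights per hidden unit,
because deeper synapses distort the weight distribution \cite{MPKK}.
The random walk rule has no such distortion, and the conclusion of
Ref.~\cite{Genetic} is stated without this limitation.

In this paper we show that the conclusion fails for random inputs once
$L$ exceeds $\sqrt N$ by a power of $\ln L$. Two networks then suffice
for $E$, and $P_E$ tends to one. We know of no earlier attack on tree
parity machines for which polynomial cost has been proved. The idea is
that $A$'s weights need about $L^2$ steps to change appreciably, which
is long enough to measure an $N$-dimensional vector. An accurate
measurement reveals whether a given input has been added to the
weights. So $E$ can postpone each decision until later outputs settle
it.

Several ingredients are borrowed. We use the geometric attack
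\cite{KMS} as a subroutine and the picture of weights merging at the
boundaries \cite{KMS,RRK}. Our first estimate is one step of tensor
power iteration \cite{Tensor}. Corrections computed from sign
residuals near the decision boundary are known from one-bit compressed
sensing \cite{BIHT,MM} and from the learning of fixed or drifting
halfspaces \cite{ABL,HKY}. Those methods approximate the direction of
a perceptron from its labels. Here the labels are hidden in a parity,
the drift depends on them, and integer weights have to be found
exactly before the partners stop.

The protocol is defined in Sec.~\ref{sec:neurocrypt}. The attack and
the main result follow in Sec.~\ref{sec:attack}. In
Sec.~\ref{sec:weights} we derive the properties of the partners'
weights on which the attack depends, and in Sec.~\ref{sec:security} we
prove that it succeeds.

\section{Neural cryptography}
\label{sec:neurocrypt}

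A tree parity machine has $K$ weight vectors
$\w_i\in\{-L,\dots,L\}^N$. The initial weights of $A$ and $B$ are
independent and uniformly distributed. In step $t$ both machines
receive fresh, uniformly distributed public inputs
$\x_i(t)\in\{-1,+1\}^N$ and compute
\begin{equation}
  \sigma_i=\sgn(\w_i\cdot\x_i),\qquad \tau=\prod_{i=1}^K\sigma_i .
\end{equation}
Reference~\cite{Genetic} does not specify the output for a vanishing
field. We take $\sigma_i=x_{i1}$ in that case, for all networks, so
that $\sigma_i$ is an odd function of $\x_i$. The bits $\tau^A$ and
$\tau^B$ are published, and the random walk rule is applied:
\begin{equation}
  \label{eq:rule}
  \w_i^+=[\w_i+u_i\x_i],\qquad
  u_i=\gamma\,\Theta(\sigma_i\tau),\qquad
  \gamma=\Theta(\tau^A\tau^B).
\end{equation}
The brackets clip each component to the range between the
\emph{walls} $\pm L$.

Steps with $\gamma=1$ are called learning steps. Let $n(t)$ be their
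number before step $t$, and $n_i(t)$ the number of updates of $A$'s
unit $i$. A step is \emph{repulsive} in unit $i$ if $u_i^A\ne u_i^B$.
The partners stop at the first time $t_\mathrm{sync}$ at which all
their weights agree. This state is absorbing, and in the analysis we
let the process continue beyond it.

In the \emph{geometric attack} $E$ evaluates a third machine. If
$\tau^E\ne\tau^A$, she inverts the hidden unit with the smallest
$|\w_i^E\cdot\x_i|$, taking the first one in case of equality. Then
she applies Eq.~(\ref{eq:rule}) with the public value of $\gamma$.

Reversing an input vector reverses one hidden unit and the total
output of every network. For $K\ge2$ this gives two exact symmetries:
\begin{enumerate}
\item[(S1)] $\x_i\to-\x_i$ leaves $\gamma$, $u_i^A$, $u_i^B$, and
  $u_i^E$ unchanged.
\item[(S2)] $\x_k\to-\x_k$ with $k\ne i$ leaves $\gamma$ unchanged and
  turns $u_i$ into $\gamma-u_i$.
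\end{enumerate}

\section{Look-ahead attack}
\label{sec:attack}

We write $\ell=\ln L$ and define
\begin{equation}
  T=\frac{L^2}{\ell^{8}},\quad T'=\frac{L^2}{\ell^{16}},\quad
  a_0=\frac{\sqrt{6/\pi}}{L\sqrt N},\quad
  \lambda=\frac{\pi^2}{8L^2},\quad m_0=\frac{\ln N}{\lambda}.
\end{equation}
Numbers of steps are rounded to integers. The attacker keeps a bound
$b$ on the error of each of her weights. She calls her unit $k$
\emph{doubtful} in a step if $|\w_k^E\cdot\x_k|\le2\ell b\sqrt N$.
Let $I_i=1$ if no unit other than $i$ is doubtful, and $I_i=0$
otherwise. A \emph{measurement} consists of $T$ steps of the geometric
attack, during which she accumulates
\begin{equation}
  \label{eq:G}
  \G_i=\frac1{a_0T}\sum_t I_i\Bigl[\tau^A\prod_{k\ne i}
  \sgn(\w_k^E\cdot\x_k)
  -\erf\Bigl(\frac{\w_i^E\cdot\x_i}{b\sqrt{2N}}\Bigr)\Bigr]\x_i .
\end{equation}
The sum includes steps with $\gamma=0$. The attack has four stages:
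\begin{enumerate}
  \renewcommand{\labelenumi}{(\roman{enumi})}
\item \emph{Rough estimate.} $E$ computes
  \begin{equation}
    \label{eq:vZ}
    \vv_i=\sum_{t<T}\gamma\x_i,\qquad
    \mathbf{Z}_i=\sum_{T\le t<T+T'}\tau^A\x_i
    \prod_{k\ne i}\sgn(\vv_k\cdot\x_k).
  \end{equation}
  She rescales $\mathbf{Z}_i$ to the length $L\sqrt{N/3}$, rounds and
  clips it, and takes the result as $\w_i^E$. She sets $b=L/\ell^6$.
\item \emph{Refinement.} While $b>\sqrt N/\ell^2$, she repeats the
  following round of $2T$ geometric steps. In each unit she chooses an
  \emph{anchor} $j^*$. This is the component for which the weight at
  the start of the round plus the sum of $u_i^Ex_{ij}$ over the first
  $T$ steps is largest. The last $T$ steps serve as a measurement. At
  the end she adds
  \begin{equation}
    \label{eq:correction}
    \frac12\Bigl(G_{ij}-\frac{w_{ij}^E}{w_{ij^*}^E}\,G_{ij^*}\Bigr)
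  \end{equation}
  to $w_{ij}^E$, rounds and clips, and replaces $b$ by $2b/3$. Let
  $t_0$ be the end of this stage.
\item \emph{Decoding.} In each learning step $t\ge t_0$ she makes a
  copy of her network without updating it. With this copy she performs
  a measurement on the steps $t+1,\dots,t+T$. Let $\y_i$ be $\x_i(t)$
  with all components set to zero for which $|w_{ij}^E(t)|>L/2$. She
  updates unit $i$ of her original network with $\x_i(t)$ if and only
  if
  \begin{equation}
    \label{eq:test}
    \y_i\cdot\G_i>\tfrac12|\y_i|^2 .
  \end{equation}
  The copy is discarded. This stage ends at the first time $t_1$ with
  $n(t_1)\ge2.01\,m_0$.
\item \emph{Following.} From $t_1$ on she uses the geometric attack.
\end{enumerate}

\medskip\noindent\textbf{Theorem.} \emph{Fix $K\ge2$ and let
$L\to\infty$ with}
\begin{equation}
  \label{eq:range}
  \ell^{200}\le N\le L^2/\ell^{10K+24}.
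\end{equation}
\emph{With probability $1-O(N^{-1/300})$ we have $t_1=O(L^2\ln N)$,
$t_1+T<t_\mathrm{sync}$, and $\w_i^E(t)=\w_i^A(t)$ for all $i$ and all
$t\ge t_1$. In particular, $E$ obtains the exact key from the public
data. She uses two networks, $O(NL^4)$ arithmetic operations for
stages} (i)--(iii)\emph{, and $O(N)$ operations for each further step.}
\medskip

The range (\ref{eq:range}) contains every power law $N=L^\beta$ with
$0<\beta<2$. No assumption is made on how fast the partners
synchronize. The cost is dominated by $O(m_0)$ measurements with
$O(NT)$ operations each.

\section{Dynamics of the weights}
\label{sec:weights}

\subsection{Basic estimates}

We assume Eq.~(\ref{eq:range}) and consider steps $t\le L^2\ell^2$.
Constants $c>0$ and the symbols $O$ and $o$ depend only on $K$. Angular
brackets average over the current inputs with the past fixed.

With one exception, in Sec.~\ref{sec:race}, each random estimate below
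fails with probability at most $e^{-c\ell^2}$. Only polynomially many
in $L$ are used, counting all steps and components. We may therefore
assume that they all hold. Martingales are stopped at the first failure
of an earlier estimate.

If $\y$ is determined before step $t$, Hoeffding's inequality gives
\begin{equation}
  \label{eq:hoeff}
  |\y\cdot\x_i(t)|\le\ell|\y| .
\end{equation}
Let $\chi_t$ be unchanged by $\x_i(t)\to-\x_i(t)$, as in (S1), and let
$\y_t$ be determined before step $t$. Then
$d_t=\chi_t\,\y_t\cdot\x_i(t)$ is symmetric given the past. Hence
$\exp\sum_t(\mu d_t-\mu^2d_t^2/2)$ is a supermartingale for every
$\mu$ \cite{Pena}. For prescribed $V$ it follows that
$|\sum d_t|\le\ell\sqrt V$ as long as $\sum d_t^2\le V$. Combined with
Eq.~(\ref{eq:hoeff}) this yields
\begin{equation}
  \label{eq:sym}
  \Bigl|\sum_t\chi_t\,\y_t\cdot\x_i(t)\Bigr|\le\ell^2\sqrt V
  \quad\text{as long as}\quad\sum_t\chi_t^2|\y_t|^2\le V .
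\end{equation}
For a single input bit the factor $\ell^2$ can be replaced by $\ell$.
In the same way (S2) gives
\begin{equation}
  \label{eq:counts}
  n_i(t)=n(t)/2+O(\ell\sqrt t),
\end{equation}
and likewise for $B$ and for any interval of steps. We also use
Freedman's inequality \cite{Freedman}: a martingale with increments
bounded by $\beta$ and total conditional variance at most $V$ is
$O(\ell\sqrt V+\ell^2\beta)$.

Suppose that two vectors enclose the angle $\theta$ and that no
component of either exceeds $\delta$ times its length. Then the signs
of their fields differ with probability
\begin{equation}
  \label{eq:angle}
  \epsilon=\theta/\pi+O(\delta^{1/3}).
\end{equation}
Indeed, for a sum of independent centered vectors $X_j\in\mathbb R^2$
with unit total covariance, the probability of any convex set is within
$O(\sum_j\langle|X_j|^3\rangle)$ of the Gaussian value \cite{Bentkus}.
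Here this error is $O(\delta/\sin\theta)$, which suffices if
$\sin\theta\ge\sqrt\delta$. Otherwise the two normalized fields agree,
up to an overall sign, apart from a term of variance $O(\delta)$. This
term exceeds $\delta^{1/3}$ with probability $O(\delta^{1/3})$. By the
Berry--Esseen theorem the first field is smaller than $\delta^{1/3}$
in modulus with probability $O(\delta^{1/3})$, too.

Finally, clipping is monotonic and does not increase distances, so
$[z]-[z']\le\max(0,z-z')$. Consider two clipped walks whose increments
differ by a sequence with partial sums bounded by $\eta$. Induction
shows that their difference $e$ obeys
\begin{equation}
  \label{eq:clip}
  \min(e(t'),0)-2\eta\le e(t)\le\max(e(t'),0)+2\eta
  \qquad(t'\le t).
\end{equation}
Comparison with a walk at rest shows that each weight moves by
$O(\ell\sqrt s)$ in $s$ steps.

\subsection{Distribution of the weights}

The components of a weight vector are not independent, because
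$\gamma$ depends on all of them. Nevertheless they obey a law of large
numbers. Take a hidden unit of $A$ or $B$, a starting step, and a set
$J$ of components chosen at that step. Let $z_j(m)$ be a walk driven by
the inputs $x_{ij}$ of the next $m$ updates of this unit. It may be
free, clipped, or stopped when it first touches a wall. Let $P$ be the
transition operator of such a walk with fair steps. For $|f|\le1$, with
$f(\pm L)=0$ in the stopped case, we have
\begin{equation}
  \label{eq:lln}
  \sum_{j\in J}f(z_j(m))=\sum_{j\in J}(P^mf)(z_j(0))
  +O\bigl(\ell^3\sqrt{|J|}\bigr).
\end{equation}

To prove this, extend $f$ to the integers by even reflections at
$\pm(L+\frac12)$ in the clipped case and by odd reflections at $\pm L$
in the stopped case. Then $P^kf$ is the average of the extension over a
free walk of $k$ steps. The end points of two such walks started at
$z+1$ and $z-1$ have total variation distance $O((k+1)^{-1/2})$. In
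update number $k+1$ the sum $\sum_J(P^{m-k}f)(z_j(k))$ therefore
changes by $\y\cdot\x_i$ with $y_j=O((m-k)^{-1/2})$ on $J$. The squared
lengths of these vectors add up to $O(\ell|J|)$, and
Eq.~(\ref{eq:sym}) gives Eq.~(\ref{eq:lln}).

The uniform distribution is invariant under the clipped walk. Thus
Eq.~(\ref{eq:lln}) and Hoeffding's inequality for the initial weights
give, in every step and every unit of $A$ and $B$,
\begin{equation}
  \label{eq:uniform}
  \frac1N\sum_jf(w_j)=\frac1{2L+1}\sum_{z=-L}^Lf(z)
  +O\Bigl(\frac{\ell^3}{\sqrt N}\Bigr).
\end{equation}
We need this for indicators of intervals, for $z^2/L^2$, and for
$\sin^2\xi z$. A grid of spacing $L^{-3}$ covers all $\xi$. In
particular, $|\w|=L\sqrt{N/3}\,[1+O(\ell^3/\sqrt N)]$.

\subsection{Overlap of the partners}

Let $\theta_i$ be the angle between $\w_i^A$ and $\w_i^B$. With
$\omega=\pi/(2L+1)$, the function $\varphi(z)=\sin\omega z$ satisfies
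\begin{equation}
  \varphi([z+x])=\varphi(z)\cos\omega+x\sin\omega\cos\omega z
  \qquad(x=\pm1),
\end{equation}
also at the walls. Since $\cos\omega z>0$, the sum
$Y=\sum_j\varphi(w_{ij}^A)\varphi(w_{ij}^B)$ obeys
\begin{equation}
  Y^+\ge(\cos\omega)^{u_i^A+u_i^B}\,Y+d .
\end{equation}
Here $d$ consists of terms $\chi\,\y\cdot\x_i$ with
$|\y|\le2\omega\sqrt N$, one for each of the three possible types of
update. The first term on the right is at least $\min(Y,0)$, and
$Y(0)=O(\ell\sqrt N)$. Summing from the last time at which $Y\ge0$, or
from the start if there is none, we get $Y\ge-O(\ell^3\sqrt N)$ by
Eq.~(\ref{eq:sym}). Consequently,
\begin{equation}
  \omega^2|\w_i^A+\w_i^B|^2\ge
  \sum_j[\varphi(w_{ij}^A)+\varphi(w_{ij}^B)]^2\ge N-o(N).
\end{equation}
This means $1+\cos\theta_i\ge6/\pi^2-o(1)$, so $\theta_i\le2$. By
Eq.~(\ref{eq:angle}) the probability $\epsilon_i$ of
$\sigma_i^A\ne\sigma_i^B$ is at most $2/3$. It follows that
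\begin{equation}
  \label{eq:gate}
  \langle\gamma\rangle=\frac12\Bigl[1+\prod_i(1-2\epsilon_i)\Bigr]
  \ge\frac13 .
\end{equation}
Hence each interval of $s\ge T$ steps contains at least $s/4$ learning
steps and at least $s/9$ updates of each unit. In particular,
$t_1=O(m_0)$.

The angle cannot shrink too quickly either. Apply Eq.~(\ref{eq:lln})
with $f=\varphi$, for which $P\varphi=\varphi\cos\omega$, to
$J=\{j:w_{ij}^A(0)\ge L/2\}$. While $n(t)\le m_0/4$, the sum for $A$ is
at least $cN^{7/8}$ by Eq.~(\ref{eq:counts}). The sum for $B$ is
$O(\ell^3\sqrt N)$, as $J$ is independent of $B$'s initial weights.
Therefore $|\w_i^A-\w_i^B|\ge cLN^{3/8}$, while the two lengths differ
by only $O(L\ell^3)$. So $\theta_i\ge cN^{-1/8}$, and
Eq.~(\ref{eq:angle}) with $\delta=O(N^{-1/2})$ gives
\begin{equation}
  \label{eq:early}
  \epsilon_i\ge cN^{-1/8}\qquad\text{while }n(t)\le m_0/4 .
\end{equation}

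\subsection{Local fields}

The attack uses properties of the field on scales which the central
limit theorem does not resolve. Let $\w$ be one of $A$'s weight vectors
and $\sigma$ its output. Let $\w'\in[-L,L]^N$ and $\e=\w-\w'$ satisfy
\begin{equation}
  \label{eq:brange}
  \|\e\|_\infty\le2b,\qquad
  \frac{\sqrt N}{2\ell^2}\le b\le\frac L{\ell^6}.
\end{equation}
We show that there are numbers $a=a_0[1+o(1)]$ and $\kappa=O(b/L)$ such
that for all $z$, $j$, and $\y$
\begin{gather}
  \label{eq:point}
  \mathrm{Prob}(\w\cdot\x=z)=O(a_0),\\
  \label{eq:chow}
  \langle\sigma x_j\rangle=a\,[w_j+O(L/\ell^7)],\\
  \label{eq:response}
  \Bigl\langle\Bigl[\sigma-\erf\Bigl(\frac{\w'\cdot\x}{b\sqrt{2N}}
  \Bigr)\Bigr]\y\cdot\x\Bigr\rangle
  =a\,[\y\cdot\e+\kappa\,\y\cdot\w'+O(b|\y|/\ell)].
\end{gather}

For $1/L\le\xi\le\pi/2$ the uniform average of $\sin^2\xi z$ is
$\frac12-\sin[(2L+1)\xi]/[(4L+2)\sin\xi]\ge\frac14$. For $\xi\le1/L$
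we have $\sin^2\xi w_k\ge c\xi^2w_k^2$. So Eq.~(\ref{eq:uniform})
implies
\begin{equation}
  \label{eq:sines}
  \sum_k\sin^2\xi w_k\ge cN\min(1,L^2\xi^2),\qquad0\le\xi\le\pi/2,
\end{equation}
and the sum has the same value at $\pi-\xi$. Because
$|\cos z|\le\exp(-\frac12\sin^2z)$, the characteristic function
$\Phi(\xi)=\prod_k\cos\xi w_k$ satisfies
$\int_0^\pi|\Phi|\,d\xi=O(a_0)$. This proves Eq.~(\ref{eq:point}).
Moreover, $\Phi$ is $O(e^{-c\ell^2})$ on $[\Xi,\pi-\Xi]$, where
$\Xi=\ell/(L\sqrt N)$. That remains true if one factor is omitted.

Let $\sigma_0$ be equal to $\sigma$, except that it is zero for a
vanishing field. For integer $z$ the integral
$\pi^{-1}\int_0^\pi\sin(\xi z)\cot(\xi/2)\,d\xi$ is the sign of $z$,
with the value zero at $z=0$. Hence
\begin{align}
  \langle\sigma_0x_j\rangle
  &=\frac1\pi\int_0^\pi\cot\frac\xi2\,\sin\xi w_j
    \prod_{k\ne j}\cos\xi w_k\,d\xi\nonumber\\
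  &=\frac2\pi\int_0^\Xi\frac{\tan\xi w_j}{\xi}\,\Phi(\xi)\,d\xi
    +O(L\Xi^3).
  \label{eq:F1}
\end{align}
The error term covers the interval $[\pi-\Xi,\pi]$ and the replacement
of $\cot(\xi/2)$ by $2/\xi$. It is $O(a_0\ell^3/(LN))$. Similarly, the
Fourier integral of the error function gives
\begin{equation}
  \label{eq:F2}
  \Bigl\langle x_j\erf\Bigl(\frac{\w'\cdot\x}{b\sqrt{2N}}\Bigr)
  \Bigr\rangle
  =\frac2\pi\int_0^\Xi\frac{\tan\xi w_j'}{\xi}\,\Phi'(\xi)\,d\xi
  +O(e^{-c\ell^2}),
\end{equation}
where $\Phi'(\xi)$ denotes $e^{-\xi^2b^2N/2}\prod_k\cos\xi w_k'$. Here
the Gaussian factor removes $\xi>\ell/(b\sqrt N)$. For smaller $\xi$
the bound $\sin^2\xi w_k'\ge\frac12\sin^2\xi w_k-4\xi^2b^2$ transfers
Eq.~(\ref{eq:sines}) to $\w'$, which removes the rest of $\xi>\Xi$.

On $[0,\Xi]$ we have $\xi L\le\ell/\sqrt N$, so that
\begin{gather}
  \Phi=e^{-\xi^2|\w|^2/2}[1+o(1)],\qquad
  \Phi-\Phi'=O(\xi^2NLb)\,\Phi,\nonumber\\
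  \frac{\tan\xi w_j-\tan\xi w_j'}{\xi}=e_j[1+O(\ell^2/N)],\qquad
  \frac{\tan\xi w_j'}{\xi}=w_j'[1+O(\ell^2/N)].
\end{gather}
The last expansion also holds for $w_j$. Define
$a=\frac2\pi\int_0^\Xi\Phi\,d\xi$ and
$a\kappa=\frac2\pi\int_0^\Xi(\Phi-\Phi')\,d\xi$. These Gaussian
integrals have the stated sizes. The difference of Eqs.~(\ref{eq:F1})
and (\ref{eq:F2}) is $a[e_j+\kappa w_j'+O(b\ell^2/N)]$. Replacing
$\sigma_0$ by $\sigma$ changes an average against $\y\cdot\x$ by
$O(a_0\ell|\y|)$, according to Eqs.~(\ref{eq:hoeff}) and
(\ref{eq:point}). As $\sum_j|y_j|\le\sqrt N|\y|$, we obtain
Eq.~(\ref{eq:response}). Equation~(\ref{eq:chow}) follows from
Eq.~(\ref{eq:F1}) alone.

\section{Security}
\label{sec:security}

We now follow the attack stage by stage. The error is
$\e_i=\w_i^A-\w_i^E$, and the index $i$ is dropped where possible.

\subsection{Measurements}

Let $b$ be in the range (\ref{eq:brange}). Suppose that $E$ starts with
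$\|\e_i\|_\infty\le b+1$ in all units and performs at most $2T$
geometric steps.

As long as $\|\e_i\|_\infty\le2b$, Eq.~(\ref{eq:hoeff}) gives
$|\e_i\cdot\x_i|\le2\ell b\sqrt N$. A unit which is not doubtful
therefore has the correct sign. By Eq.~(\ref{eq:point}) a unit is
doubtful with probability at most $p=O(\ell b/L)$, independently of the
other units. If only one unit is doubtful, it has the smallest field,
and the geometric correction produces $A$'s internal representation.
Mistakes thus require two doubtful units, and their number is
$O(p^2T+\ell^2)=O(b^2/\ell^6)$. By (S1) and Eq.~(\ref{eq:sym}), for
$\y$ fixed at the start, all partial sums satisfy
\begin{equation}
  \label{eq:mistakes}
  \sum_t(u^A-u^E)\,\y\cdot\x=O(b|\y|/\ell).
\end{equation}
In particular, Eq.~(\ref{eq:clip}) holds for each component of $\e$
with $\eta=O(b/\ell)$. So $\|\e\|_\infty\le2b$ is maintained throughout.

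If $I_i=1$, the first term in the bracket of Eq.~(\ref{eq:G}) equals
$\sigma_i^A$. The indicator $I_i$ is independent of $\x_i$ and has mean
$1-O(p)$. The conditional mean of each term of $\y\cdot\G$ is therefore
given by Eq.~(\ref{eq:response}). The bracket is $O(e^{-\ell^2})$
unless unit $i$ is doubtful. After truncation according to
Eq.~(\ref{eq:hoeff}), the terms of the sum are $O(\ell|\y|)$ and have
variance $O(p\ell^2|\y|^2)$. By Freedman's inequality the fluctuation
of $\y\cdot\G$ is of order
\begin{equation}
  \frac{\ell^2\sqrt{pT}\,|\y|}{a_0T}
  =O\Bigl(\ell^{13/2}\sqrt{\frac{N}{bL}}\Bigr)b|\y|
  =O(b|\y|/\ell),
\end{equation}
because $b\ge\sqrt N/(2\ell^2)$ and $L/\sqrt N\ge\ell^{22}$. Thus a
measurement yields
\begin{equation}
  \label{eq:measure}
  \y\cdot\G=\frac1T\sum_t\alpha(t)
  \bigl[\y\cdot\e(t)+\kappa(t)\,\y\cdot\w^E(t)\bigr]+O(b|\y|/\ell).
\end{equation}
The numbers $\alpha(t)=1+o(1)$ and $\kappa(t)=O(b/L)$ do not depend on
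$\y$.

\subsection{Rough estimate}

First we show that the public vector $\vv$ overlaps with $\w=\w^A$. Put
$\mathbf D=\sum_{t<T}u^A\x$. All components of the partial sums of
$\vv$ and $\mathbf D$ are at most $\ell\sqrt T$ in modulus. Separating
the terms with equal times and applying Eq.~(\ref{eq:sym}) to the
others gives
\begin{equation}
  \vv\cdot\mathbf D=Nn_i(T)+O(\ell^3T\sqrt N),\qquad
  \vv\cdot\w(0)=O(\ell^2L\sqrt{NT}),
\end{equation}
where $n_i(T)\ge T/9$. The vector $\w(T)-\w(0)-\mathbf D$ is nonzero
only in components which start within $\ell\sqrt T$ of a wall. There
are $O(N/\ell^3)$ of them, and each contributes $O(\ell^2T)$ to the
scalar product with $\vv$. The following $T'$ steps change
$\vv\cdot\w$ by $O(N\ell^2\sqrt{TT'})=o(NT)$. Hence
\begin{equation}
  \vv\cdot\w(t)\ge NT/10,\qquad T\le t\le T+T'.
\end{equation}
So the normalized overlap of $\vv$ and $\w(t)$ is at least
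$c\ell^{-5}$, and $\|\vv\|_\infty/|\vv|=O(\ell^5/\sqrt N)$.
Equation~(\ref{eq:angle}) yields
$r_k=\langle\sigma_k^A\sgn(\vv_k\cdot\x_k)\rangle\ge c\ell^{-5}$.

The conditional mean of a term of $Z_{ij}$ is
$\langle\sigma_i^Ax_{ij}\rangle\prod_{k\ne i}r_k$. We use
Eq.~(\ref{eq:chow}), and the fact that the weights move by only
$O(L/\ell^7)$ in $T'$ steps, to get
\begin{equation}
  Z_{ij}=\Lambda_i\,[w_{ij}^A(T+T')+O(L/\ell^7)]+O(\ell\sqrt{T'}),
  \qquad\Lambda_i\ge c\,a_0T'\ell^{5-5K}.
\end{equation}
By Eq.~(\ref{eq:range}),
$\ell\sqrt{T'}/\Lambda_i=O(\ell^{5K+4}\sqrt N)=O(L/\ell^8)$. The length
of $\w^A$ is known from Eq.~(\ref{eq:uniform}), so the rescaling
removes $\Lambda_i$ up to a relative error $O(\ell^{-7})$. Stage (i)
ends with $\|\e\|_\infty=O(L/\ell^7)$, which is less than $b$.

\subsection{Refinement}

Suppose that a round starts with $\|\e_i\|_\infty\le b$ in all units.
Let $\bar e_j$ be the average of $e_j(t)$ during the measurement, and
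let quantities without a time argument refer to the end of the round.
The weights move by $o(L)$, so Eq.~(\ref{eq:measure}) becomes
\begin{equation}
  \label{eq:Gj}
  G_j=\bar e_j+\bar\kappa\,w_j^E+o(b),
\end{equation}
with $\bar\kappa$ independent of $j$. This unknown coefficient appears
because signs carry no information about the length of $\w^A$. The
anchor determines it.

At the start of the round at least $cN/\ell^5$ of $A$'s weights lie
within $L/\ell^5$ of the upper wall. The first $T$ steps contain
$m\ge T/9$ updates. By Eq.~(\ref{eq:lln}) for free walks, the inputs of
these updates add up to at least $\sqrt m\ge L/(3\ell^4)$ for one of
those weights. Because of Eq.~(\ref{eq:mistakes}) and $b\le L/\ell^6$,
the maximum which defines $j^*$ then exceeds $L+3b$. The corresponding
unclipped value for $A$ at $j^*$ exceeds $L$, too.

Thus both $w_{j^*}^A$ and $w_{j^*}^E$ touch the upper wall during the
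first $T$ steps. When $A$'s weight does so, $e_{j^*}\ge0$, and when
$E$'s does, $e_{j^*}\le0$. Equation~(\ref{eq:clip}) gives
$|e_{j^*}(t)|\le2\eta$ during the measurement. Also $w_{j^*}^E\ge L/2$
at its end. Consequently, the correction (\ref{eq:correction}) equals
$\bar e_j/2+o(b)$.

It remains to bound $e_j-\bar e_j/2$. We always have
$|\bar e_j|\le b+2\eta$, which suffices if $|e_j|\le2\eta$. If
$e_j>2\eta$, Eq.~(\ref{eq:clip}) shows that all earlier values lie
between $e_j-2\eta$ and $b+2\eta$, and so does $\bar e_j$. The case
$e_j<-2\eta$ is symmetric. In all cases
\begin{equation}
  |e_j-\bar e_j/2|\le b/2+3\eta .
\end{equation}
After rounding and clipping, the error is at most $2b/3$, as required.
There are $O(\ell)$ rounds, so $t_0=o(L^2)$. The final value of $b$
lies between $\sqrt N/(2\ell^2)$ and $\sqrt N/\ell^2$.

\subsection{Decoding}

Consider the network which starts from $\w^E(t_0)$ and then always uses
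the correct values $u_i^A$. It depends on the past only, and it keeps
$\|\e\|_\infty\le b$ by Eq.~(\ref{eq:clip}) with $\eta=0$. We show that
the test (\ref{eq:test}), applied to this network, returns $u_i^A(t)$.
By induction it is then the network which $E$ actually holds.

Equation~(\ref{eq:uniform}) gives $N/3\le|\y|^2\le N$. The copy starts
at time $t+1$ with errors of at most $b+1$, so Eq.~(\ref{eq:measure})
applies. On the support of $\y$, neither $A$ nor the copy touches a
wall before the measurement ends. The error of the copy at time $t'$
therefore satisfies
\begin{equation}
  \y\cdot\e(t')=u^A(t)\,|\y|^2+\y\cdot\e(t)+O(b|\y|/\ell),
\end{equation}
where we have used $\y\cdot\x(t)=|\y|^2$ and Eq.~(\ref{eq:mistakes}).

The support of $\y$, the vector $\e(t)$, and $\w^E(t)$ are all
determined before $\x(t)$ is drawn. So Eq.~(\ref{eq:hoeff}) gives
$|\y\cdot\e(t)|\le\ell b\sqrt N$ and
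$|\y\cdot\w^E(t)|\le\ell L\sqrt N$. The updates of the copy change the
latter product by at most $\ell^2\sqrt{NT}$. Since $\kappa=O(b/L)$ and
$\ell b\sqrt N\le N/\ell$, we arrive at
\begin{equation}
  \y\cdot\G=u^A(t)\,|\y|^2+o(N).
\end{equation}
Hence every decision of stage (iii) is correct.

\subsection{Comparison with the synchronization time}
\label{sec:race}

With correct decisions the remaining errors are removed by the walls.
Fix a component, and let $z$ be the free walk which starts at
$w_{ij}^E(t_0)$ and follows $A$'s updates. By (S1) its steps are
independent fair signs. If $z$ reaches $L+b$, the lower of the two
weights $w_{ij}^A$ and $w_{ij}^E$ must have touched the upper wall.
From that moment on the two are equal. The same holds for $-L-b$.

Put $\vartheta=(1-10^{-4})\pi/(2L)$. The function $\cos\vartheta z$ is
bounded below by a positive constant for $|z|\le L+b+1$, and one step
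multiplies its mean by $\cos\vartheta$. So $z$ stays between
$\pm(L+b)$ for $m$ updates with probability $O(e^{-m\vartheta^2/2})$.
By Eq.~(\ref{eq:counts}) there are at least $1.004\,m_0$ updates
between $t_0$ and $t_1$. Summing over the $KN$ components gives
\begin{equation}
  \label{eq:exact}
  \mathrm{Prob}\bigl(\w^E(t_1)\ne\w^A(t_1)\bigr)=O(N^{-1/300}).
\end{equation}
Once the networks are equal, the geometric attack reproduces every
later step of $A$.

We still have to show that the partners do not finish earlier. They are
slower because repulsive steps separate weights which had already
merged. A step is repulsive in unit 1 if $A$ and $B$ disagree in this
unit and in an odd number of the others. By Eq.~(\ref{eq:early}) this
has probability at least
\begin{equation}
  \epsilon_1\min(\epsilon_2,1-\epsilon_2)\ge cN^{-1/4}
\end{equation}
in each step with $0.24\,m_0\le n(t)\le0.25\,m_0$. There are more than
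$L^2$ such steps, so one of them is repulsive in unit 1. At that time
$n_1\ge[0.12-o(1)]m_0$.

Now consider any step which is repulsive in unit 1. Call a component
\emph{central} if $|w_{1j}^A|\le L/2$. Whichever partner moves, at
least one of the two values of $x_{1j}$ leaves the partners' weights
different. By Eq.~(\ref{eq:uniform}) and Hoeffding's inequality,
applied to both possible movers, at least $N/5$ components are central
and different after the step. In the absence of further repulsive
steps, such a component stays different until $w_{1j}^A$ touches a
wall.

For $m/L^2\to\infty$, the eigenfunction expansion of the stopped walk
\cite{Feller} is dominated by the eigenvalues $\pm\cos(\pi/2L)$. It
shows that a central walk avoids the walls for $m$ steps and is central
again with probability at least $ce^{-\lambda m}$. Take $s\ge N^{0.13}$
central components and $m=\ln s/(3\lambda)$. By Eq.~(\ref{eq:lln}) the
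number which survive in this sense is at least
\begin{equation}
  cs^{2/3}-O(\ell^3\sqrt s)\ge\tfrac12cs^{2/3}.
\end{equation}
We apply this six times in succession, starting from $s=N/5$. This is
allowed because $(2/3)^5>0.13$. Thus some component avoids the walls
for $[1-(2/3)^6-o(1)]m_0>0.91\,m_0$ updates.

Applying this to the last repulsive step in unit 1, we see that the
partners cannot agree before $n_1$ reaches $1.02\,m_0$. By
Eq.~(\ref{eq:counts}),
\begin{equation}
  n(t_\mathrm{sync})\ge2.03\,m_0 .
\end{equation}
Since $0.02\,m_0\gg T$, this implies $t_\mathrm{sync}>t_1+T$. All
outputs needed for the decoding are therefore published before the
partners stop. Together with Eq.~(\ref{eq:exact}) this proves the
theorem.

\section{Conclusions}
\label{sec:cc}

The genetic attack keeps competing internal representations in a
population whose required size appears to grow exponentially with $L$
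\cite{Genetic}. We have shown that for deep synapses a single
statistical test per hidden unit and step can replace this population.
In the range (\ref{eq:range}) two networks find the exact key in
polynomial time. Additional hidden units only change the logarithmic
factor in the threshold.

Very small systems do not restore the exponential law. For
$N<\ell^{200}$ the attacker can follow all
$(2L+1)^{KN}=\exp[O(\ell^{201})]$ initial states, and one of these
networks is $A$'s. Thus the number of networks needed is subexponential
in $L$ for every $N\le L^2/\ell^{10K+24}$. Although the random walk
rule keeps the weights uniformly distributed for all $N$, its security
depends on the ratio $L/\sqrt N$. Simulations at one system size cannot
be extrapolated to arbitrary depth.

The theorem is asymptotic, and we have not optimized the powers of
$\ln L$. It makes no statement about the small depths used in
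simulations, about $L\lesssim\sqrt N$, or about queries and the Hebbian
rules. For random inputs and the random walk rule it shows that raising
$L$ alone cannot secure the protocol. Polynomial-time attacks can be
avoided only if $N$ grows almost as fast as $L^2$, apart from the very
small systems above.

\end{document}
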